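\documentclass{amsart}
\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\inv}{^{-1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\RT}{RT}

\title{A short proof of the higher rank quantum-classical correspondence}
\author{Claude}
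\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hilgert, Weich and Wolf located the first band of Ruelle-Taylor resonances of a compact locally symmetric space $\G\backslash G/K$ by matching it with the joint spectrum of the invariant differential operators. We give a short proof of their theorem for the same set of spectral parameters. It does not use the Helgason conjecture, asymptotic expansions of eigenfunctions, or anisotropic Sobolev spaces. The main tool is an identity that moves the parameter of the Poisson transform deep into the positive Weyl chamber, where the Poisson kernel is an approximate identity.
\end{abstract}

\maketitle

\section{Introduction}

Ruelle-Taylor resonances, introduced in \cite{BGHW}, are joint eigenvalues of the generators of an Anosov action of $\R^n$. For Weyl chamber actions, Hilgert, Weich and Wolf \cite{HWW} showed that the resonances with small real part are governed by the joint spectrum of the underlying locally symmetric space. In this article we derive their main theorem from one differential identity and textbook facts on spherical functions.

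We begin with the setting. Let $G=KAN$ be a connected non-compact real semisimple Lie group with finite center, $M=Z_K(A)$, and $\G\leq G$ a discrete, cocompact, torsion-free subgroup. The right action of $A$ on $\mc M=\G\backslash G/M$ is generated by vector fields $X_H$, $H\in\mf a$. The tangent bundle splits as $E_0\oplus E_s\oplus E_u$, the summands being associated with $\mf a$, $\mf n$ and the opposite algebra $\mf n_-$. Write $E_u^*$ for the annihilator of $E_0\oplus E_u$. For $\lambda\in\mf a_\C^*$ the spaces of \emph{resonant states} and of \emph{first band resonant states} are
\begin{align*}
\res(\lambda)&=\{u\in\mc D'(\mc M)\mid \WF(u)\subseteq E_u^*,\ (X_H+\lambda(H))u=0\ \ \forall H\in\mf a\},\\
\res^0(\lambda)&=\{u\in\res(\lambda)\mid \mc Xu=0\ \ \forall\mc X\in C^\infty(\mc M,E_u)\}.
\end{align*}
The sets of $\lambda$ for which they are non-zero are denoted by $\sigma_{\RT}$ and $\sigma_{\RT}^0$. On the quantum side, ${}^\G E_\nu$ is the joint eigenspace with parameter $\nu\in\mf a^*_\C$ of the algebra $\D(G/K)$ of invariant differential operators acting on $\G\backslash G/K$, and $\sigma_Q=\{\nu\mid{}^\G E_\nu\neq0\}$. Further notation is fixed in Section~\ref{sec:prelim}.

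The main theorem of \cite{HWW} is restated and proved as Theorem~\ref{thm:main}. It says that resonances with real part in an explicit region lie in the first band, and it confines the non-exceptional part of the first band to an explicit set. Its core is the following correspondence.

\begin{theorem}[{\cite[Theorem~1.3]{HWW}}]\label{thm:qcc}
Let $\mc A$ be the set of $\lambda\in\mf a_\C^*$ with $\frac{2\langle\lambda+\rho,\alpha\rangle}{\langle\alpha,\alpha\rangle}\in-\N_{>0}$ for some $\alpha\in\Sigma^+$. For $\lambda\notin\mc A$, push-forward along $\pi\colon\G\backslash G/M\to\G\backslash G/K$ is an isomorphism of finite dimensional spaces
\[
\pi_*\colon\res^0(\lambda)\to{}^\G E_{-\lambda-\rho}.
\]
\end{theorem}

One consequence is a spectral gap.

\begin{theorem}[{\cite[Theorem~1.2]{HWW}}]\label{thm:gap}
The only resonance with real part in a suitable neighborhood of $0\in\mf a^*$ is $0$. If $G$ has Property (T), one neighborhood serves for all $\G$.
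\end{theorem}

\textbf{Methods and related results:}

As in \cite{HWW} and in the earlier rank one work \cite{DFG,GHW,KW}, we view a first band state as a distribution $T$ on $K/M$, so that $\pi_*$ becomes a Poisson transform $\mc P_\nu$. The difficulty is to invert $\mc P_\nu$. For this \cite{HWW} quotes the solution of the Helgason conjecture \cite{KKMOOT} and its version for distributions \cite{BS}, see also \cite{OS,Wal}. We prove instead that for every non-exceptional $\nu$ and every large $\mu\in4\N\rho$ there is an operator $D\in\D(G/K)$ with
\begin{equation}\label{eq:intro}
D(\psi\cdot\mc P_\nu T)=\mc P_{\nu+\mu}T\qquad\text{for all }T\in\mc D'(K/M),
\end{equation}
where $\psi$ is a power of a matrix norm on $G$. The model is the following computation on the upper half plane:
\[
\big(y^2(\partial_x^2+\partial_y^2)-(s-1)(s-2)\big)\Big(\frac{1+x^2+y^2}{y}\cdot y^s\Big)=4s\,y^{s+1}.
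\]
For large $\mu$ a direct estimate bounds $T$ in terms of $\mc P_{\nu+\mu}T$. So \eqref{eq:intro} gives both the injectivity of $\mc P_\nu$ and the bound that makes boundary values distributions. The existence of boundary values comes from the inner product of $L^2(\G\backslash G)$. Taking $T=1$ in \eqref{eq:intro} also gives the $L^p$ obstruction on the quantum spectrum, for which \cite{HWW} appeals to \cite{BS} a second time. Finally, a parametrix argument on $\G\backslash G$ replaces the theory of resonances on vector bundles from \cite{BGHW}. We invert $\mc P_\nu$ only on $\G$-invariant eigenfunctions and do not reprove the Helgason conjecture itself.

Several ideas are borrowed. Shifting a parameter by means of a finite dimensional representation is the translation principle of Jantzen and Zuckerman \cite{Zuc}, which Vogan and Wallach \cite{VW} applied to intertwining operators. The $K$-average of Lemma~\ref{la:product} is Vretare's recurrence formula \cite{Vre}. Lemma~\ref{la:lower} is a quantitative form of the classical Fatou theorem, and the idea of testing at a distance logarithmic in the $K$-type is due to Bernstein and Kr\"otz \cite{BK}. The first assertion of Lemma~\ref{la:positive} is from \cite{DKV}. The injectivity of $\mc P_\nu$ goes back to Kostant \cite{Kos} and Helgason \cite{Hel76}. We know of no reference for \eqref{eq:intro} in this generality.

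There are more recent proofs of the Helgason conjecture, which could be substituted in \cite{HWW}. The one in \cite{HHP} uses Fuchsian differential equations and covers only generic parameters. Those in \cite{GKKS,GK} go through a Paley-Wiener theorem for Harish-Chandra modules. Neither theory is needed below, and neither is Kostant's cyclicity theorem. The results used in the proofs of Theorems~\ref{thm:qcc} and~\ref{thm:main} are listed in Section~\ref{sec:prelim}, apart from standard elliptic theory.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semisimple Lie groups}

Let $\Sigma\supseteq\Sigma^+\supseteq\Pi$ be the restricted, positive and simple roots, $m_\alpha$ the multiplicities, and $\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$. Let $\Sigma_0^+$ be the set of indivisible positive roots, $W$ the Weyl group and $w_0$ its longest element. The open positive chambers are $\mf a_+$ and $\mf a_+^*$, and
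$\ov{{}_-\mf a^*}=\{\xi\in\mf a^*\mid\xi\leq0\text{ on }\mf a_+\}$.
We give $\mf g$ the inner product defined by the Killing form and the Cartan involution. Right translation is denoted by $R$, and $U(\mf g)$ acts by left invariant differential operators. The Haar measure of $K$ has mass one, and $a^\nu=e^{\nu(\log a)}$.

Put $\nu_\alpha=\langle\nu,\alpha\rangle/\langle\alpha,\alpha\rangle$. We call $\nu\in\mf a_\C^*$ \emph{non-exceptional} if $2\nu_\alpha\notin-\N_{>0}$ for all $\alpha\in\Sigma^+$. We need three facts on root systems.

\begin{itemize}
\item[(W1)] If $\nu$ is non-exceptional and $w\in W$, then $w\nu-\nu\notin\N_0\Pi\setminus\{0\}$. Indeed, if $w\nu-\nu\in\Z\Pi$, then $w$ lies in the Weyl group of the system of indivisible roots with $2\nu_\alpha\in\Z$. For this system $\nu$ is dominant and integral, so $\nu-w\nu\in\N_0\Pi$. See \cite[\S\S3.4--3.5]{Hum08}.
\item[(W2)] The $W$-invariant polynomials on $\mf a_\C^*$ have $n=\dim\mf a$ generators $I_1,\dots,I_n$. After scaling, their Jacobian determinant is $\varpi(\nu)=\prod_{\alpha\in\Sigma_0^+}\nu_\alpha$. See \cite[\S\S3.5, 3.13]{Hum90}.
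\item[(W3)] If $\xi\in\ov{\mf a_+^*}$, $s\geq0$ and $\xi\leq s\rho$ on $\mf a_+$, then $\xi\in s\conv(W\rho)$. See \cite[Ch.~IV, Lemma~8.3]{Hel84}.
\end{itemize}

\subsection{Invariant differential operators and the Poisson transform}

Define $e_\nu(nak)=a^{\nu+\rho}$. Then $De_\nu=\chi_\nu(D)e_\nu$ for $D\in\D(G/K)$, and $D\mapsto(\nu\mapsto\chi_\nu(D))$ is the Harish-Chandra isomorphism from $\D(G/K)$ onto the $W$-invariant polynomials \cite[Ch.~II, \S5]{Hel84}. Let $E_\nu\subseteq C^\infty(G/K)$ be the joint eigenspace of $\chi_\nu$. Its $\G$-invariant part ${}^\G E_\nu$ is finite dimensional, since it lies in an eigenspace of the Laplacian of a compact manifold. The Poisson transform is
\[
\mc P_\nu\colon\mc D'(K/M)\to E_\nu,\qquad \mc P_\nu T(g)=\int_K T(k)\,e_\nu(k\inv g)\,dk .
\]
The formula $u(kan)=T(k)a^{\nu-\rho}$ identifies $\mc D'(K/M)$ with the space of $u\in\mc D'(G)$ that satisfy $u(gman)=a^{\nu-\rho}u(g)$. In these terms
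\begin{equation}\label{eq:induced}
\mc P_\nu T(g)=\int_Ku(gk)\,dk .
\end{equation}
For smooth $T$ this is the change of variables \cite[Ch.~I, Lemma~5.19]{Hel84}, and it extends to all $T$ by continuity. In particular, the image of $\mc P_\nu$ is stable under left translations.

\subsection{Elementary spherical functions}

The following facts can be found in \cite[Ch.~IV, \S\S2--4, 6]{Hel84}. The function $\phi_\nu=\mc P_\nu1$ is the only left $K$-invariant element of $E_\nu$ with value $1$ at the identity. We have $\phi_\nu=\phi_{\nu'}$ if and only if $\nu'\in W\nu$, and $\ov{\phi_\nu(g\inv)}=\phi_{-\ov\nu}(g)$. If $\phi_\nu$ is positive semidefinite, it is the diagonal matrix coefficient of a $K$-fixed vector in an irreducible unitary representation. For $\Re\nu\in\mf a_+^*$ and $H\in\mf a_+$,
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}e^{t(\rho-\nu)(H)}\phi_\nu(\exp tH)=c(\nu)\neq0 .
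\end{equation}
The limit is given by the Gindikin-Karpelevich formula, in which $\boldsymbol\Gamma$ is Euler's function and $c_0\neq0$:
\[
c(\nu)=c_0\prod_{\alpha\in\Sigma_0^+}\frac{2^{-\nu_\alpha}\,\boldsymbol\Gamma(\nu_\alpha)}{\boldsymbol\Gamma\big(\frac14(2\nu_\alpha+m_\alpha+2)\big)\,\boldsymbol\Gamma\big(\frac14(2\nu_\alpha+m_\alpha+2m_{2\alpha})\big)} .
\]
Since $z\boldsymbol\Gamma(z)=\boldsymbol\Gamma(z+1)$, we read off that
\begin{equation}\label{eq:bfunction}
\varpi(\nu)c(\nu)\text{ is holomorphic and non-zero at every non-exceptional }\nu.
\end{equation}

\section{Poisson transform}

\subsection{The function $\psi$}

Let $G$ act on $V=\bigwedge^{\dim\mf n}\mf g$ through $\Ad$, and let $\omega$ be a unit vector spanning $\bigwedge^{\dim\mf n}\mf n$. The group $K$ acts orthogonally, and $\omega$ is $N$-fixed of weight $2\rho$. All weights of $\mf a$ on $\omega^\perp$ lie in $2\rho-(\N_0\Pi\setminus\{0\})$. For an integer $m\geq1$ put
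\[
\psi(g)=\|g\|^{2m},\qquad \mu=4m\rho,
\]
where $\|g\|$ is the Hilbert-Schmidt norm of $g$ on $V$. Then $\psi$ is positive and bi-$K$-invariant, and $\psi(\exp tH)\sim e^{t\mu(H)}$ as $t\to\infty$ for $H\in\mf a_+$.

Let $F=V^{\otimes2m}$ and $v=(\sum_i\epsilon_i\otimes\epsilon_i)^{\otimes m}$, where $(\epsilon_i)$ is an orthonormal basis of $V$. Then $\psi(g)=\langle gv,v\rangle$. The set $\Omega$ of weights of $F$ is $W$-invariant and contained in $\mu-\N_0\Pi$. The weight space $F_\mu$ is spanned by the $N$-fixed vector $v_\mu=\omega^{\otimes2m}$, and $\langle v_\mu,v\rangle=1$.

For $Z\in U(\mf g)$ we have $|Z\psi(g)|=|\langle gZv,v\rangle|\leq C_Z\psi(g)$. By the Leibniz rule, for each $D\in\D(G/K)$ there are therefore finitely many $Z_j\in U(\mf g)$ such that
\begin{equation}\label{eq:leibniz}
|D(\psi f)|\leq\psi\sum_j|Z_jf|\qquad\text{for all }f\in C^\infty(G/K).
\end{equation}

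\subsection{Shifting the spectral parameter}

Let $U$ be the non-empty open set of $\nu\in\mf a_\C^*$ such that $\Re\nu+\eta\in\mf a_+^*$ for all $\eta\in\Omega\cup\{0\}$.

\begin{lemma}\label{la:product}
For $\nu\in U$ we have $\psi e_\nu=\sum_{\eta\in\Omega}f_\eta$ with $f_\eta\in E_{\nu+\eta}$ and $f_\mu=\frac{c(\nu)}{c(\nu+\mu)}e_{\nu+\mu}$.
\end{lemma}

\begin{proof}
Let $NA$ act on $F_\C$ by $\tau(na)x=a^{\nu+\rho}\,na\,x$. For $x\in F_\C$ define a function on $G/K\cong NA$ by $h_x(na)=\langle\tau(na)x,v\rangle$. Then $h_v=\psi e_\nu$ and $h_{v_\mu}=e_{\nu+\mu}$.

Each $D\in\D(G/K)$ is a left invariant operator on $NA$, hence an element of $U(\mf n+\mf a)$, and $Dh_x=h_{\tau(D)x}$. Modulo $\mf nU(\mf n+\mf a)$ this element is a polynomial in $U(\mf a)$. Applying $D$ to $e_\xi$ shows that the value of the polynomial at $\xi+\rho$ is $\chi_\xi(D)$. As $\mf n$ raises weights, the $\D(G/K)$-module $F_\C$ has a filtration whose successive quotients are the weight spaces, with $\D(G/K)$ acting on the one of weight $\eta$ by the character $\chi_{\nu+\eta}$. These characters are distinct, because the $\nu+\eta$ have distinct real parts in $\mf a_+^*$. Since $\D(G/K)$ is commutative, the filtration splits. Thus $F_\C$ is a direct sum of joint eigenspaces, and the one for $\chi_{\nu+\mu}$ is $\C v_\mu$. Decomposing $v$ gives the functions $f_\eta$, with $f_\mu=b\,e_{\nu+\mu}$ for some $b\in\C$.

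To find $b$, average over left translations by $K$:
\[
\psi\phi_\nu=b\,\phi_{\nu+\mu}+\sum_{\eta\neq\mu}f_\eta(1)\,\phi_{\nu+\eta}.
\]
Evaluate at $\exp tH$ with $H\in\mf a_+$, multiply by $e^{t(\rho-\nu-\mu)(H)}$ and let $t\to\infty$. By \eqref{eq:limit} we get $c(\nu)=b\,c(\nu+\mu)$.
\end{proof}

\begin{proposition}\label{prop:shift}
Let $\nu_0$ be non-exceptional and let $m$ be so large that $\Re\nu_0+\mu\in\mf a_+^*$. Then there is $D\in\D(G/K)$ such that
\[
D(\psi\cdot\mc P_{\nu_0}T)=\mc P_{\nu_0+\mu}T\qquad\text{for all }T\in\mc D'(K/M).
\]
\end{proposition}

\begin{proof}
Both $D$ and multiplication by $\psi$ commute with left translations by $K$, so it suffices to find $D$ with $D(\psi e_{\nu_0})=e_{\nu_0+\mu}$. We construct operators $D_\nu$ that remove all terms but $f_\mu$ in Lemma~\ref{la:product}, and then continue analytically to $\nu_0$.

In linear coordinates on $\mf a_\C^*$ write $I_i(x)-I_i(y)=\sum_jb_{ij}(x,y)(x_j-y_j)$ with polynomials $b_{ij}$, and let $B=\det(b_{ij})$ be the Bezoutian. By (W2) we have $B(\nu,\nu)=\varpi(\nu)$. For $w\neq1$ we have $B(\nu,w\nu)=0$, because the matrix $(b_{ij}(\nu,w\nu))$ annihilates $\nu-w\nu$, which is non-zero for generic $\nu$.

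By (W1), the finitely many vectors $\nu_0+\mu-w\nu_0-\eta$ with $w\in W$ and $\eta\in\Omega\setminus\{\mu\}$ are non-zero. Choose a linear form $\ell$ that vanishes at none of them, and put
\[
L_\nu(z)=\prod_{w\in W}\ \prod_{\eta\in\Omega\setminus\{\mu\}}\ell(z-w\nu-\eta),\qquad q_\nu(z)=B(\nu,z-\mu)\,L_\nu(z).
\]
For $w\in W$ and $\eta\in\Omega$ we have $q_\nu(w\nu+\eta)=0$ unless $(w,\eta)=(1,\mu)$: the second factor vanishes if $\eta\neq\mu$, and the first if $\eta=\mu$ and $w\neq1$. Define $D_\nu\in\D(G/K)$ by $\chi_z(D_\nu)=\sum_{w\in W}q_\nu(wz)$. It depends polynomially on $\nu$. Since $\Omega$ is $W$-invariant, $\chi_{\nu+\eta}(D_\nu)=0$ for $\eta\in\Omega\setminus\{\mu\}$, and $\chi_{\nu+\mu}(D_\nu)=\varpi(\nu)L_\nu(\nu+\mu)$. Lemma~\ref{la:product} now gives
\[
D_\nu(\psi e_\nu)=\frac{\varpi(\nu)c(\nu)\,L_\nu(\nu+\mu)}{c(\nu+\mu)}\;e_{\nu+\mu}
\]
for $\nu\in U$. At each point of $G$ both sides are meromorphic in $\nu$, so the identity holds on $\mf a^*_\C$. The fraction is holomorphic and non-zero at $\nu_0$, by \eqref{eq:bfunction}, the choice of $\ell$ and the choice of $m$. Hence a multiple of $D_{\nu_0}$ has the required property.
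\end{proof}

\subsection{A lower bound}

Give $K$ a bi-invariant metric with distance $d$, and write $\|\cdot\|_2$ for the norm of $L^2(K)$. For an eigenvalue $\kappa\geq0$ of the Laplacian of $K$, let $\mc H_\kappa$ be the finite dimensional space of right $M$-invariant eigenfunctions. The orthogonal projection of $L^2(K)$ onto the $\kappa$-eigenspace is left convolution with a smooth function on $K$. We write $f\mapsto f_\kappa$ for this convolution, both on $K$ and on $G$. It commutes with Poisson transforms, with $\D(G/K)$ and with multiplication by $\psi$. For $f\in C(G)$ and $g\in G$ we have $\|f_\kappa(\,\cdot\,g)\|_2\leq\|f(\,\cdot\,g)\|_2$.

\begin{lemma}\label{la:lower}
Let $\Re\xi-2\rho\in\mf a_+^*$, fix $H\in\mf a_+$ and put $a_t=\exp tH$. There is $C_0>0$ such that for all $\kappa$ and all $T\in\mc H_\kappa$,
\[
\|T\|_2\leq C_0\,e^{t(\rho-\Re\xi)(H)}\,\|\mc P_\xi T(\,\cdot\,a_t)\|_2\qquad\text{at }t=C_0\log(2+\kappa).
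\]
\end{lemma}

\begin{proof}
We have $\mc P_\xi T(ka_t)=\int_KT(kl)e_\xi(l\inv a_t)\,dl$. Also $\|R(l)T-T\|_2\leq\sqrt\kappa\,d(l,M)\|T\|_2$, because $T$ is $M$-invariant and $\|XT\|_2\leq\sqrt\kappa\|T\|_2$ for unit vectors $X\in\mf k$. Hence
\begin{equation}\label{eq:approx}
\|\mc P_\xi T(\,\cdot\,a_t)-\phi_\xi(a_t)T\|_2\leq\sqrt\kappa\,\|T\|_2\int_Kd(l,M)\,e_{\Re\xi}(l\inv a_t)\,dl .
\end{equation}

The stabilizer in $K$ of the line $\R\omega$ normalizes $\mf n$, so it is $M$. Thus the compact manifold $K/M$ embeds in $\mathbb P(V)$, and $d(l,M)\leq C\|(l\omega)^\perp\|$, where $\perp$ denotes the component orthogonal to $\omega$. With $\varepsilon=\min_{\alpha\in\Pi}\alpha(H)>0$, the description of the weights on $\omega^\perp$ gives
\[
d(l,M)\leq Ce^{2t\rho(H)-\varepsilon t}\,\|a_t\inv l\omega\|\qquad(t\geq0).
\]
Next, $\|g\inv\omega\|=a^{-2\rho}$ for $g=nak$, so $\|g\inv\omega\|\,e_{\Re\xi}(g)=e_{\Re\xi-2\rho}(g)$. By \eqref{eq:limit}, the integral in \eqref{eq:approx} is therefore at most
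\[
Ce^{2t\rho(H)-\varepsilon t}\,\phi_{\Re\xi-2\rho}(a_t)\leq C'e^{-\varepsilon t}e^{t(\Re\xi-\rho)(H)}.
\]
Take $t=C_0\log(2+\kappa)$ with $C_0$ large. Then, for all $\kappa$, we have $C'\sqrt\kappa\,e^{-\varepsilon t}\leq\frac14|c(\xi)|$ and, by \eqref{eq:limit} again, $|\phi_\xi(a_t)|\geq\frac34|c(\xi)|e^{t(\Re\xi-\rho)(H)}$. The claim follows from \eqref{eq:approx} once also $C_0\geq2/|c(\xi)|$.
\end{proof}

\section{Ruelle-Taylor resonances for the Weyl chamber action}

We regard distributions on $\mc M$ as right $M$-invariant distributions on the compact manifold $\G\backslash G$. The condition $\WF(u)\subseteq E_u^*$ becomes $\WF(u)\subseteq S$, where $S\subseteq T^*(\G\backslash G)$ is the annihilator of the vector fields in $\mf m+\mf a+\mf n_-$. A resonant state lies in the first band if and only if it is annihilated by $\mf n_-$.

\subsection{First band resonances}

For resonant states the next lemma is part of \cite{BGHW}. Here is a direct proof.

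\begin{lemma}\label{la:cone}
Let $0\neq u\in\mc D'(\G\backslash G)$ satisfy $\WF(u)\subseteq S$ and $(H+\lambda(H))u=0$ for all $H\in\mf a$. Then $\Re\lambda\in\ov{{}_-\mf a^*}$.
\end{lemma}

\begin{proof}
Let $(Z_i)$ be a basis of $\mf n$ with $Z_i\in\mf g_{\beta_i}$, $\beta_i\in\Sigma^+$, and choose $r\in\N$ such that $u$ lies in the Sobolev space of order $-2r$. The operator $Q=(\sum_iZ_i^2)^r$ is elliptic at all non-zero covectors in $S$. Applying a microlocal parametrix \cite[\S18.1]{Hor} to $u$, we obtain $u=Qh+h'$ with $h\in L^2$ and $h'\in C^\infty$. For $H\in\mf a_+$ and $a_t=\exp tH$ it follows that
\[
e^{t\lambda(H)}u=R(a_t\inv)u=\Big(\sum_ie^{-2t\beta_i(H)}Z_i^2\Big)^rR(a_t\inv)h+R(a_t\inv)h'.
\]
Since $R$ is unitary on $L^2(\G\backslash G)$, the right hand side is bounded in $\mc D'$ as $t\to\infty$. So $\Re\lambda(H)\leq0$.
\end{proof}

\begin{proposition}\label{prop:firstband}
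If $\Re\lambda+\alpha\notin\ov{{}_-\mf a^*}$ for all $\alpha\in\Pi$, then $\res(\lambda)=\res^0(\lambda)$.
\end{proposition}

\begin{proof}
On $\mf a_+$ every positive root is bounded below by a simple root, so the hypothesis holds for all $\alpha\in\Sigma^+$. Let $u\in\res(\lambda)$ and $Y\in\mf g_{-\alpha}$. Then $\WF(Yu)\subseteq S$, and $[H,Y]=-\alpha(H)Y$ gives $(H+(\lambda+\alpha)(H))Yu=0$, as in \cite{DFG,HWW}. By Lemma~\ref{la:cone}, $Yu=0$.
\end{proof}

\subsection{Quantum-classical correspondence}

\begin{lemma}\label{la:positive}
Let $0\neq f\in{}^\G E_\nu$. Then $\phi_\nu$ is positive semidefinite, and $f_\kappa\in\mc P_\nu\mc H_\kappa$ for every $\kappa$.
\end{lemma}

\begin{proof}
Normalize $f$ in $L^2(\G\backslash G)$. The function $g\mapsto\langle R(g)f,f\rangle$ lies in $E_\nu$, is left $K$-invariant and has value $1$ at the identity. Hence
\[
\langle R(g)f,R(h)f\rangle=\phi_\nu(h\inv g),
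\]
and $\phi_\nu$ is positive semidefinite.

Let $\beta$ be a compactly supported complex measure on $G$ that annihilates all left translates of $\phi_\nu$. The continuous function $\int R(g)f\,d\beta(g)$ on $\G\backslash G$ is orthogonal to every $R(h)f$, hence to itself, so it vanishes. Evaluating at the identity coset gives $\int f\,d\beta=0$. By the Hahn-Banach theorem, $f$ is a locally uniform limit of linear combinations of left translates of $\phi_\nu$. These lie in the image of $\mc P_\nu$ by \eqref{eq:induced}. So $f_\kappa$ lies in the closure of $\mc P_\nu\mc H_\kappa$, which is finite dimensional and therefore closed.
\end{proof}

\begin{proposition}\label{prop:poisson}
If $\nu$ is non-exceptional, then $\mc P_\nu$ is injective on $\mc D'(K/M)$ and its image contains ${}^\G E_\nu$.
\end{proposition}

\begin{proof}
Choose $m$ so large that Lemma~\ref{la:lower} applies to $\xi=\nu+\mu$, and take $D$ from Proposition~\ref{prop:shift}.

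If $\mc P_\nu T=0$, then $\mc P_\xi T=0$, so $\mc P_\xi T_\kappa=0$ for all $\kappa$. By Lemma~\ref{la:lower} all $T_\kappa$ vanish, and $T=0$.

Now let $f\in{}^\G E_\nu$. By Lemma~\ref{la:positive} we can write $f_\kappa=\mc P_\nu T_\kappa$ with $T_\kappa\in\mc H_\kappa$. Then
\[
\mc P_\xi T_\kappa=D(\psi f_\kappa)=(D(\psi f))_\kappa .
\]
Every $Zf$ with $Z\in U(\mf g)$ is bounded, since $\G\backslash G$ is compact. So $|D(\psi f)|\leq C\psi$ by \eqref{eq:leibniz}, and $\|\mc P_\xi T_\kappa(\,\cdot\,a_t)\|_2\leq C\psi(a_t)\leq C'e^{t\mu(H)}$ for all $\kappa$ and all $t\geq0$. Lemma~\ref{la:lower} yields
\[
\|T_\kappa\|_2\leq C_0C'\,(2+\kappa)^{C_0(\rho-\Re\nu)(H)} .
\]
This bound is polynomial in $\kappa$, so $T=\sum_\kappa T_\kappa$ converges in $\mc D'(K/M)$. We have $(\mc P_\nu T)_\kappa=f_\kappa$ for all $\kappa$, that is, $\mc P_\nu T=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qcc}]
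Let $\mc R(\lambda)$ be the space of $u\in\mc D'(G)$ that are right invariant under $MN_-$ and satisfy $R(a)u=a^{-\lambda}u$ for $a\in A$. Its $\G$-invariant elements form $\res^0(\lambda)$. Here the wavefront condition is automatic, because $S$ is the common characteristic set of the equations satisfied by $u$. On $\res^0(\lambda)$ the map $\pi_*$ is the average $u\mapsto\int_KR(k)u\,dk$.

Put $\nu=-w_0(\lambda+\rho)=\rho-w_0\lambda$. Then $E_\nu=E_{-\lambda-\rho}$, and $\nu$ is non-exceptional because $\lambda\notin\mc A$ and $-w_0$ permutes $\Sigma^+$. Right translation by a representative of $w_0$ in $K$ maps $\mc R(\lambda)$ bijectively onto the distributions with $u(gman)=a^{\nu-\rho}u(g)$, and does not change the average. By \eqref{eq:induced} and Proposition~\ref{prop:poisson}, averaging is thus an injective map $\mc R(\lambda)\to E_\nu$ whose image contains ${}^\G E_\nu$. It commutes with left translations, so $u$ is $\G$-invariant if and only if its average is.
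\end{proof}

\section{Quantum spectrum}

The obstructions on $\sigma_Q$ come from the integrability of matrix coefficients. We first apply the shift to the spherical function.

\begin{lemma}\label{la:Lq}
Let $2\leq q\leq\infty$. If $Z\phi_\nu\in L^q(G)$ for all $Z\in U(\mf g)$, then $\Re\nu\in(1-2/q)\conv(W\rho)$.
\end{lemma}

\begin{proof}
Replacing $\nu$ by a Weyl conjugate, we may assume $\Re\nu\in\ov{\mf a_+^*}$, so that $\nu$ is non-exceptional. Proposition~\ref{prop:shift} with $T=1$ gives $\phi_{\nu+\mu}=D(\psi\phi_\nu)$. By \eqref{eq:leibniz}, the bi-$K$-invariant function $\phi_{\nu+\mu}/\psi$ is in $L^q(G)$. By \eqref{eq:limit}, for every $H\in\mf a_+$,
\[
|\phi_{\nu+\mu}/\psi|(\exp tH)\sim|c(\nu+\mu)|\,e^{t(\Re\nu-\rho)(H)}\qquad(t\to\infty).
\]
If $q=\infty$, this forces $\Re\nu\leq\rho$ on $\mf a_+$. Let $q<\infty$. In Cartan coordinates the Haar measure has density $\prod_{\alpha\in\Sigma^+}\sinh^{m_\alpha}\alpha$, which grows like $e^{2t\rho(H)}$ along the ray through $H$. Fubini's theorem in polar coordinates on $\mf a_+$ shows that $q(\Re\nu-\rho)(H)+2\rho(H)\leq0$ for almost all $H\in\mf a_+$, hence for all. In both cases (W3) finishes the proof.
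\end{proof}

Following \cite{Oh,HWW}, let $p_K(G)\in[2,\infty]$ be the infimum of those $p$ for which all $K$-finite matrix coefficients of all non-trivial irreducible unitary representations of $G$ are in $L^p(G)$. We read $p_K(G)\inv$ as $0$ if $p_K(G)=\infty$.

\begin{proposition}\label{prop:quantum}
Suppose that $\phi_\nu$ is positive semidefinite, as is the case for $\nu\in\sigma_Q$. Then $-\ov\nu\in W\nu$, and either $\nu\in W\rho$ or $\Re\nu\in(1-2p_K(G)\inv)\conv(W\rho)$.
\end{proposition}

\begin{proof}
The case $\nu\in\sigma_Q$ is covered by Lemma~\ref{la:positive}. Positive semidefiniteness gives $\phi_\nu(g)=\ov{\phi_\nu(g\inv)}=\phi_{-\ov\nu}(g)$, so $-\ov\nu\in W\nu$.

Write $\phi_\nu(g)=\langle\sigma(g)x,x\rangle$ with $\sigma$ irreducible unitary and $x$ fixed by $K$. If $\sigma$ is trivial, then $\phi_\nu=1=\phi_{-\rho}$ and $\nu\in W\rho$. Otherwise each $Z\phi_\nu=\langle\sigma(\cdot)\sigma(Z)x,x\rangle$ is a $K$-finite matrix coefficient of a non-trivial representation. It lies in $L^q(G)$ for $q=\infty$ and for all $q>p_K(G)$. Now apply Lemma~\ref{la:Lq}, letting $q$ decrease to $p_K(G)$ if this number is finite.
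\end{proof}

\section{Main Theorem}

We can now assemble the pieces and deduce the spectral gap.

\begin{theorem}[{\cite[Theorem~5.1]{HWW}}]\label{thm:main}
Let $G$, $\G$ and $\mc A$ be as in the introduction, and put
\begin{gather*}
\mc F=\{\lambda\in\mf a^*\mid\lambda+\alpha\notin\ov{{}_-\mf a^*}\ \ \forall\alpha\in\Pi\},\qquad
\mc B=\{\lambda\in\mf a_\C^*\mid-\ov\lambda\in W\lambda\},\\
\mc C=(1-2p_K(G)\inv)\conv(W\rho)\cup W\rho .
\end{gather*}
Then
\[
\sigma_{\RT}\cap(\mc F+i\mf a^*)\subseteq\sigma_{\RT}^0
\qquad\text{and}\qquad
\sigma_{\RT}^0\setminus\mc A\ \subseteq\ -\sigma_Q-\rho\ \subseteq\ \big(\mc B\cap(\mc C+i\mf a^*)\big)-\rho .
\]
\end{theorem}

\begin{proof}
The first inclusion is Proposition~\ref{prop:firstband}, and the second follows from Theorem~\ref{thm:qcc}. The third follows from Proposition~\ref{prop:quantum}, since $\mc B=-\mc B$ and, because $w_0\rho=-\rho$, also $\mc C=-\mc C$.
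\end{proof}

For the gap we use two further known facts. A non-compact simple Lie group with finite center has $p_K<\infty$ if it has Property (T) \cite{Cow,Oh}, and it has rank one if it does not \cite[Theorem~1.6.1]{BHV}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The constants show that $0\in\sigma_{\RT}$. Let $\lambda\in\sigma_{\RT}$ have small real part. Then $\Re\lambda\in\mc F$ and $\lambda\notin\mc A$, so $\nu=\rho-w_0\lambda$ lies in $\sigma_Q$, and $\Re\nu$ is close to $\rho$. We must show that $\nu=\rho$.

The function $\phi_\nu$ is a product of positive semidefinite spherical functions $\phi_{\nu_i}$ on the non-compact simple factors $G_i$ of $\Ad(G)$. We apply Proposition~\ref{prop:quantum} to each of them. If $G_i$ has Property (T), then $\nu_i=\rho_i$ as soon as $\Re\nu_i$ lies in a neighborhood of $\rho_i$ that depends only on $G_i$. This settles the case where $G$ has Property (T). For any other factor $-\ov{\nu_i}=\pm\nu_i$ and $\Re\nu_i\neq0$, so $\nu_i$ is real. Thus $\nu$ is real and close to $\rho$, and the Laplace eigenvalue $\|\rho\|^2-\|\nu\|^2$ of ${}^\G E_\nu$ is close to $0$. Since $0$ is isolated in the Laplace spectrum of $\G\backslash G/K$, the space ${}^\G E_\nu$ consists of constants. Hence $\nu\in W\rho$, and so $\nu=\rho$.
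\end{proof}

\begin{remark}
The set $-\rho+i\mf a^*$ does not meet $\mc A$, so Theorem~\ref{thm:qcc} gives $\dim\res(-\rho+i\xi)\geq\dim{}^\G E_{-i\xi}$ for all $\xi\in\mf a^*$. The Weyl lower bound of \cite[Theorem~1.1]{HWW} is obtained there by summing this inequality and applying the Weyl law of \cite{DKV}. That deduction is unchanged.
\end{remark}

\end{document}
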